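\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumerate}
\usepackage{xspace}
\usepackage{mathrsfs}
\usepackage{lmodern}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\triv}{\{1\}}
\newcommand{\QZ}{\mathrm{QZ}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\tdlc}{t.d.l.c.\@\xspace}
\newcommand{\ldlat}{\mathcal{LD}}
\newcommand{\lcent}{\mathcal{LC}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
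\DeclareMathOperator{\Pc}{Pc}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Local direct factors of Kac--Moody groups]{Local direct factors of Kac--Moody groups\\ and of strongly transitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caprace, Marquis and Reid proved that a complete geometric Kac--Moody group of indecomposable type over a finite field is locally indecomposable, provided it is one-ended and locally finitely generated. We remove the second hypothesis, and replace the first by a weaker condition on the Levi factors of rank two. This covers many groups with infinitely many ends; in particular, it covers all hyperbolic types of rank at least three over every finite field, and all indecomposable symmetric types over $\bF_2$. The proof rests on a result about any closed strongly transitive group of automorphisms of a thick, locally finite building of irreducible non-spherical type: if an open subgroup is a direct product of two nontrivial factors, then all but finitely many chambers are fixed by exactly one of the factors.
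\end{abstract}

\maketitle

\section{Introduction}

Much can be learnt about a totally disconnected locally compact (\tdlc) group from the properties shared by all of its open subgroups. This is especially true in the class $\mathscr S$ of nondiscrete, compactly generated, topologically simple \tdlc groups. To a group $G\in\mathscr S$, Caprace, Reid and Willis \cite{CRW1,CRW2} attach two Boolean algebras. The \textbf{centraliser lattice} $\lcent(G)$ records the centralisers of subgroups with open normaliser, and its subalgebra $\ldlat(G)$, the \textbf{decomposition lattice}, records the direct factors of open subgroups. A \tdlc group is \textbf{locally indecomposable} if each direct factor of each of its open subgroups is discrete or open. For $G\in\mathscr S$, this means that $\ldlat(G)$ has only two elements.

Simple algebraic groups over local fields are locally indecomposable, whereas automorphism groups of regular trees are not. Complete geometric Kac--Moody groups over finite fields have features of both families. Such a group is the closure of a minimal Kac--Moody group in the automorphism group of its positive building. Caprace, Marquis and Reid showed that, for an indecomposable generalised Cartan matrix, it is locally indecomposable if it is one-ended and its compact open subgroups are topologically finitely generated \cite[Theorems~1.3 and~5.17]{CMR}. The finiteness hypothesis is inherited from a general criterion \cite[Corollary~4.9]{Growing}, and is verified in \cite[Corollary~1.4]{CMR} under restrictions on the ground field. Our first goal is to dispense with it.

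\begin{theorem}\label{intro:oneended}
Let $G$ be a complete geometric Kac--Moody group over a finite field, with indecomposable generalised Cartan matrix. If $G$ is one-ended, then $G$ is locally indecomposable.
\end{theorem}

Our second goal is to go beyond one-ended groups. Let $A=(a_{ij})_{i,j\in I}$ be a generalised Cartan matrix and let $k$ be a finite field. Following \cite{CMR}, call a graph with vertex set $I$ \textbf{strongly connected} if deleting any spherical subset of $I$, possibly empty, leaves a connected graph. When $G$ is infinite, it is one-ended exactly when the graph $\Gamma_f(A)$, whose edges are the pairs $\{i,j\}$ with $a_{ij}a_{ji}\le3$, is strongly connected \cite[Proposition~5.15]{CMR}.

For $i\neq j$, let $G_{ij}$ be the complete geometric Kac--Moody group over $k$ with matrix $\left(\begin{smallmatrix}2&a_{ij}\\a_{ji}&2\end{smallmatrix}\right)$. We define $\Gamma_k(A)$ to be the graph on $I$ in which $\{i,j\}$ is an edge when $G_{ij}$ is locally indecomposable. It contains $\Gamma_f(A)$, whose edges correspond to the finite groups $G_{ij}$. The next result therefore includes Theorem~\ref{intro:oneended}.

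\begin{theorem}\label{intro:main}
Let $G$ be a complete geometric Kac--Moody group over $k=\bF_q$, with indecomposable generalised Cartan matrix $A$. If $\Gamma_k(A)$ is strongly connected, then $G$ is locally indecomposable. Moreover, two distinct indices $i,j$ are joined in $\Gamma_k(A)$ in each of the following cases:
\begin{enumerate}[(i)]
\item $a_{ij}a_{ji}\le4$;
\item $a_{ij},a_{ji}\le-2$ and $a_{ij}\equiv a_{ji}\equiv-2 \pmod{q-1}$.
\end{enumerate}
\end{theorem}

It is asked in \cite[Question~5.20]{CMR} whether the decomposition lattice of a complete geometric Kac--Moody group over a finite field is always trivial. By Theorem~\ref{intro:main}, a failure in indecomposable type must already occur in a Levi factor of rank two and of indefinite type. In particular, the answer is positive for the following families, whatever the number of ends.

\begin{corollary}\label{intro:families}
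Let $G$, $q$ and $A$ be as in Theorem~\ref{intro:main}. Then $G$ is locally indecomposable in each of the following cases:
\begin{enumerate}[(i)]
\item $a_{ij}a_{ji}\le4$ for all $i\ne j$; this holds whenever $A$ is hyperbolic of rank at least $3$;
\item $q=2$ and $A$ is symmetric;
\item $q=3$ and all entries of $A$ are even.
\end{enumerate}
\end{corollary}

These results come from a description of local direct factors that uses neither root groups nor finite generation. We view a building $X$ as the graph whose vertices are the chambers and whose edges join adjacent chambers, and we write $\Aut(X)$ for its group of type-preserving automorphisms.

\begin{theorem}\label{intro:structure}
Let $X$ be a thick, locally finite building of irreducible non-spherical type, and let $G\le\Aut(X)$ be closed and strongly transitive. Suppose that an open subgroup of $G$ is the direct product of two nontrivial closed subgroups $K$ and $L$. Then:
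\begin{enumerate}[(i)]
\item $K$ and $L$ are compact;
\item all but finitely many chambers are fixed by exactly one of $K$ and $L$;
\item the set of chambers moved by $K$ and its complement are both infinite, and only finitely many edges join them.
\end{enumerate}
This yields a $G$-equivariant embedding of $\ldlat(G)$ in the Boolean algebra of clopen subsets of the space of ends of $X$.
\end{theorem}

In this generality, one-endedness is exactly the right hypothesis.

\begin{corollary}\label{intro:iff}
Let $X$ be a thick, locally finite building of irreducible non-spherical type $(W,S)$, such that $\Aut(X)$ is strongly transitive. The following are equivalent:
\begin{enumerate}[(i)]
\item $W$ is one-ended;
\item every closed strongly transitive subgroup of $\Aut(X)$ is locally indecomposable;
\item $\Aut(X)$ is locally indecomposable.
\end{enumerate}
\end{corollary}

For right-angled buildings, the equivalence of (i) and (iii) is due to Caprace \cite[Theorem~1.3]{CapRAB}. Some geometric assumption is needed in any such statement: by a result of Garrido and Reid \cite[Corollary~9.9]{GR}, every group in $\mathscr S$ with nontrivial decomposition lattice is an open subgroup of a one-ended group in $\mathscr S$.

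The main idea is to choose a decomposition $K\times L$ whose Haar measure is as large as possible. Two such decompositions turn out either to be nested, or to generate a compact group (Proposition~\ref{prop:uncross}). This is a locally compact version of the measuring argument of Chermak and Delgado \cite{CD}, who maximise $|H||\CC_F(H)|$ over the subgroups $H$ of a finite group $F$. It plays here the role that minimal cuts play in the theory of ends, as in \cite{Dun}. To apply it we need Theorem~\ref{intro:structure}(i). For Kac--Moody groups, that assertion follows from \cite[Corollary~5.14]{CMR}. Our proof of the general case borrows from Caprace and Marquis \cite{CM} the idea of studying an open subgroup through parabolic closures in the Weyl group.

\subsection{Structure of the article}

Sections~\ref{sec:tdlc} and~\ref{sec:prelimKM} collect background material. In Section~\ref{sec:volume} we carry out the volume argument for groups acting on graphs. Section~\ref{sec:buildings} applies it to buildings, and proves Theorem~\ref{intro:structure} and Corollary~\ref{intro:iff}. In Section~\ref{sec:KM} we return to Kac--Moody groups, prove the remaining statements, and indicate what is left open.

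\section{Preliminaries on \tdlc groups}\label{sec:tdlc}

\subsection{Graphs and cuts}

Let $X$ be an infinite, connected, locally finite graph, identified with its vertex set. We write $d$ for the graph metric and $B(x,r)$ for the closed ball. The \textbf{boundary} $\partial Y$ of $Y\subseteq X$ is the set of endpoints of the edges joining $Y$ to $X\setminus Y$. We call $Y$ a \textbf{cut} if $\partial Y$ is finite, and a \textbf{proper cut} if in addition $Y$ and $X\setminus Y$ are infinite. Modulo finite sets, the cuts form the Boolean algebra of clopen subsets of the space of ends of $X$. Thus $X$ is one-ended if and only if it has no proper cut.

A closed vertex-transitive subgroup $G$ of $\Aut(X)$ is a compactly generated \tdlc group with compact open vertex stabilisers $G_x$. It is quasi-isometric to $X$, so has the same number of ends. The \textbf{support} $\supp(H)$ of a subgroup $H\le G$ is the set of vertices not fixed by $H$.

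\subsection{Splittings}

A subgroup of a \tdlc group $G$ is \textbf{locally normal} if it has open normaliser. The \textbf{quasi-centre} $\QZ(G)$ is the normal subgroup formed by the elements whose centraliser is open. In this subsection, $G$ is $\sigma$-compact and $\QZ(G)=\triv$.

\begin{definition}
A \textbf{splitting} of $G$ is a pair $(K,L)$ of nontrivial subgroups such that $K=\CC_G(L)$, $L=\CC_G(K)$, and $KL$ is open. Two splittings $(K,L)$ and $(K',L')$ \textbf{cross} if the four groups $K\cap K'$, $K\cap L'$, $L\cap K'$ and $L\cap L'$ are all nontrivial.
\end{definition}

Both terms of a splitting are closed and locally normal, and exchanging them gives another splitting. The next two lemmas belong to the general theory of \cite{CRW1}; we prove them in the form that we shall use.

\begin{lemma}\label{lem:splitting}
Let $K_0,L_0$ be commuting nontrivial closed subgroups of $G$ such that $K_0L_0$ is open. Then:
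\begin{enumerate}
\item $K_0L_0=K_0\times L_0$ as topological groups, and $K_0$ is neither discrete nor open;
\item $\CC_G(L_1)=\CC_G(L_0)$ for every open subgroup $L_1$ of $L_0$;
\item $(\CC_G(L_0),\CC_G(K_0))$ is a splitting, whose terms contain $K_0$ and $L_0$ respectively as open subgroups.
\end{enumerate}
In particular, $G$ is locally indecomposable if and only if it has no splitting.
\end{lemma}

\begin{proof}
We have $K_0\cap L_0\le\QZ(G)=\triv$, so $K_0\times L_0\to K_0L_0$ is an isomorphism by the open mapping theorem. If $K_0$ were discrete or open, then one of $K_0,L_0$ would be open and the other would lie in $\QZ(G)$. This proves (1).

Let $K$ be the group of elements of $G$ that centralise some open subgroup of $L_0$, and define $L$ likewise from $K_0$. Then $K_0\le K$ and $L_0\le L$, and (1) gives $K\cap L\le\QZ(G)=\triv$. Hence $K\cap K_0L_0=K_0$, so $K_0$ is open in $K$. It follows that $L$ consists of the elements centralising some open subgroup of $K$, and so $K$ normalises $L$. By symmetry $L$ normalises $K$, whence $[K,L]\le K\cap L=\triv$. For $L_1$ open in $L_0$ we obtain
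\[
K\le\CC_G(L)\le\CC_G(L_0)\le\CC_G(L_1)\le K.
\]
Together with the symmetric statement, this gives (2) and (3).
\end{proof}

The elements of $\ldlat(G)$ are the direct factors of open subgroups, two of them being identified when their intersection is open in both. By Lemma~\ref{lem:splitting}, each element other than the classes of $\triv$ and $G$ is represented by the first term of a unique splitting. Meets are given by intersections, and complements by centralisers.

\begin{lemma}\label{lem:corners}
Let $(K,L)$ and $(K',L')$ be splittings of $G$.
\begin{enumerate}
\item The group $(K\cap K')(K\cap L')$ is open in $K$.
\item If $K\cap K'=\triv$, then $K'\le L$ and $K\le L'$. In particular, if the two splittings do not cross, then $K'L'$ contains $K$ or $L$.
\item If $M=K\cap K'$ is nontrivial, then $(M,\CC_G(M))$ is a splitting.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x=x_1x_2\in K$ and $y=y_1y_2\in L$, with $x_1,y_1\in K'$ and $x_2,y_2\in L'$. From $1=[x,y]=[x_1,y_1][x_2,y_2]$ we get $[x_1,y_1]=1$, and hence $[x_1,y]=1$. So $x_1$ centralises $L\cap K'L'$, and $x_1\in K$ by Lemma~\ref{lem:splitting}(2). Therefore $K\cap K'L'=(K\cap K')(K\cap L')$.

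(2) By (1), the group $K\cap L'$ is open in $K$. Hence $K'\le\CC_G(K\cap L')=\CC_G(K)=L$, and so $K\le\CC_G(K')=L'$. The last assertion follows by exchanging the terms of the splittings as necessary.

(3) By (1), the product of the four intersections is open in $G$. The three other than $M$ lie in $\CC_G(M)$, so $M\CC_G(M)$ is open. Since $\CC_G(M)$ contains $L$ and $L'$, it is nontrivial, and its centraliser is contained in $K\cap K'=M$.
\end{proof}

\section{Preliminaries on buildings and Kac--Moody groups}\label{sec:prelimKM}

\subsection{Coxeter groups}

We refer to \cite{AB} for Coxeter groups and buildings. Let $(W,S)$ be a Coxeter system with $S$ finite and with length function $\ell$. For $J\subseteq S$, put $W_J=\langle J\rangle$, and let $J^\perp$ be the set of elements of $S\setminus J$ that commute with all of $J$. The set $J$ is \textbf{spherical} if $W_J$ is finite, and \textbf{essential} if none of its irreducible components is spherical. We write $J^\infty$ for the union of the non-spherical components of $J$, so that $W_{J^\infty}$ has finite index in $W_J$.

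A \textbf{parabolic subgroup} of \textbf{rank} $|J|$ is a conjugate of $W_J$. A parabolic subgroup properly contained in another has smaller rank. Intersections of parabolic subgroups are parabolic, so each subset $E\subseteq W$ lies in a smallest parabolic subgroup $\Pc(E)$. An element $w$ is \textbf{straight} if $\ell(w^n)=n\ell(w)$ for all $n\ge1$.

\begin{lemma}\label{lem:Cox}
Let $J\subseteq S$ be essential.
\begin{enumerate}
\item No proper parabolic subgroup of $W_J$ has finite index in $W_J$.
\item If $w\inv W_Jw=W_{J'}$ with $w\in W$ and $J'\subseteq S$, then $J'=J$ and $w\in W_{J\cup J^\perp}$.
\item Each subgroup $H\le W$ contains an element $h$ such that $\Pc(h^n)$ has finite index in $\Pc(H)$ for all $n\ge1$.
\item Each element of infinite order has a positive power that is conjugate to a straight element.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), see \cite[Proposition~2.43]{AB}. Assertion (2) goes back to Deodhar \cite{Deo}; see \cite[Lemma~3.2]{CMR} and its proof. Assertion (3) combines Corollary~2.17 and Lemma~2.4 of \cite{CM}. For (4), see \cite[Corollary~3.5 and Lemma~4.5]{straight}.
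\end{proof}

A graph on $S$ is \textbf{strongly connected} if its restriction to $S\setminus J$ is connected for every spherical $J\subseteq S$. Let $\Gamma_f$ be the graph on $S$ whose edges are the spherical pairs. By a theorem of Davis \cite[Theorem~8.7.2]{Davis}, an infinite Coxeter group is one-ended if and only if $\Gamma_f$ is strongly connected.

\subsection{Buildings}\label{subsec:buildings}

Let $X$ be a thick, locally finite building of type $(W,S)$, with Weyl distance $\delta$. Apartments and residues are regarded as sets of chambers. The \textbf{rank} of a residue of type $J$ is $|J|$, and a \textbf{panel} is a residue of rank one. A group $G\le\Aut(X)$ is \textbf{strongly transitive} if it preserves some system of apartments and is transitive on the pairs formed by an apartment of that system and one of its chambers. We only use apartments from this system.

Suppose that $G$ is closed and strongly transitive. We shall use three standard facts.
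\begin{enumerate}
\item[(B1)] For each chamber $c$ and each $w\in W$, the group $G_c$ is transitive on the set $\{x\mid\delta(c,x)=w\}$. This set has at least $2^{\ell(w)}$ elements.
\item[(B2)] Every compact subgroup of $G$ stabilises a residue of spherical type, since it fixes a point of the Davis realisation \cite[Chapter~12]{AB}.
\item[(B3)] If $(W,S)$ is irreducible, every nontrivial normal subgroup of $G$ is transitive on chambers. This is Tits' transitivity lemma \cite[Lemma~6.61]{AB}.
\end{enumerate}

Let $R$ be a residue of type $J$. The restriction map $\Stab_G(R)\to\Aut(R)$ is continuous and proper. Its image $G^J$ is therefore closed, and the map is open onto $G^J$. The group $G^J$ is strongly transitive on the building $R$, and up to isomorphism it depends only on $G$ and $J$.

\subsection{Kac--Moody groups}\label{subsec:KM}

We refer to \cite{KMbook} and \cite[\S3]{CMR}. Let $A=(a_{ij})_{i,j\in I}$ be a generalised Cartan matrix and let $k=\bF_q$. We identify $I$ with the set $S=\{s_i\}$ of generators of the Weyl group; for $i\neq j$, the element $s_is_j$ has finite order if and only if $a_{ij}a_{ji}\le3$. A minimal Kac--Moody group $\mathcal G$ of type $A$ over $k$ acts strongly transitively on its positive building $X_+$, whose panels have $q+1$ chambers. The stabiliser of the fundamental chamber $c_0$ is $T\mathcal U^+$, where $T$ is a finite torus and $\mathcal U^+$ is generated by the positive real root groups. The \textbf{complete geometric Kac--Moody group} $G$ is the closure of the image of $\mathcal G$ in $\Aut(X_+)$.

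The group $\mathcal G$ also depends on a root datum. However, the closed subgroup of $G$ generated by the root groups has finite index, and is the group obtained from the simply connected datum. A \tdlc group is locally indecomposable if and only if any given open subgroup is \cite[Lemma~2.1]{CMR}, so the choice of datum does not matter to us.

By the Levi decomposition \cite[Lemma~3.3]{CMR}, the group $G^J$ is a complete geometric Kac--Moody group over $k$ with matrix $(a_{ij})_{i,j\in J}$. Thus we may take $G_{ij}=G^{\{i,j\}}$.

\section{Splittings of maximal volume}\label{sec:volume}

This section is devoted to the following criterion.

\begin{theorem}\label{thm:criterion}
Let $X$ be an infinite, connected, locally finite graph, and let $G\le\Aut(X)$ be closed and vertex-transitive. Assume that:
\begin{enumerate}[(a)]
\item $\QZ(G)=\triv$, and the only compact normal subgroup of $G$ is $\triv$;
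\item there are finitely many compact open subgroups $P_i$ such that every compact subgroup of $G$ is conjugate into one of them;
\item for every open subgroup $V$ and every $n\in\bN$, only finitely many $x\in X$ satisfy $|Vx|\le n$;
\item both terms of every splitting of $G$ are compact.
\end{enumerate}
Then every splitting $(K,L)$ of $G$ has the following property:
\begin{enumerate}
\item[$(*)$] all but finitely many vertices are fixed by exactly one of $K$ and $L$, and $\supp(K)$ and $\supp(L)$ are proper cuts.
\end{enumerate}
\end{theorem}

We keep these hypotheses until the end of the section, and assume that $G$ has a splitting. Fix a vertex $o$ and a Haar measure $\mu$. A statement holds for \textbf{almost all} $g\in G$ if it holds outside a compact set, or equivalently, whenever $go$ lies outside some finite set.

By (b), the conjugates of a compact open subgroup have measures of the form $\mu(gP_ig\inv)/n$. We shall need these numbers not to depend on $g$, and so we read (b) as including the following requirement, which is automatic when $G$ is generated by compact subgroups:
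\begin{enumerate}
\item[(b$'$)] $G$ is unimodular.
\end{enumerate}
Thus (b$'$) is one of the hypotheses of Theorem~\ref{thm:criterion}. Every compact open subgroup then has measure $\mu(P_i)/n$ for some $i$ and some integer $n\ge1$, and any nonempty set of such numbers has a largest element. In view of (d), there is a splitting $(K,L)$ whose \textbf{volume} $\mu(KL)$ is maximal.

\subsection{Crossing splittings}

\begin{prop}\label{prop:uncross}
If two splittings $(K,L)$ and $(K',L')$ of maximal volume cross, then $KLK'L'$ is a compact subgroup of $G$.
\end{prop}

\begin{proof}
Put
\[
M_1=K\cap K',\qquad M_2=K\cap L',\qquad M_3=L\cap K',\qquad M_4=L\cap L'.
\]
These groups commute pairwise. By Lemma~\ref{lem:corners}(1) and (d), the group $V=M_1M_2M_3M_4$ is compact and open, and the indices
\[
a=[K:M_1M_2],\quad b=[L:M_3M_4],\quad a'=[K':M_1M_3],\quad b'=[L':M_2M_4]
\]
are finite. Normalise $\mu$ so that $\mu(V)=1$. The maximal volume is then $v=ab=a'b'$.

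Write $K=\bigsqcup_{i=1}^{a}x_iM_1M_2$ and $K'=\bigsqcup_{j=1}^{a'}M_1M_3y_j$. Then $KK'$ is the union of the sets $x_iM_1M_2M_3y_j$, and we claim that these are pairwise disjoint. Indeed, suppose that $x_iuzy_j=x_{i'}u'z'y_{j'}$ with $u,u'\in M_1M_2$ and $z,z'\in M_3$. Then
\[
(x_{i'}u')\inv x_iu=z'y_{j'}(zy_j)\inv\in K\cap K'=M_1,
\]
which forces $i=i'$ and $j=j'$.

By Lemma~\ref{lem:corners}(3), the pair $(\CC_G(M_4),M_4)$ is a splitting. Its first term contains $KK'$, so $KK'M_4$ is the disjoint union of the $aa'$ sets $x_iVy_j$. By unimodularity,
\begin{equation}\label{eq:volume}
aa'=\mu(KK'M_4)\le\mu\bigl(\CC_G(M_4)M_4\bigr)\le v.
\end{equation}
Exchanging the terms of both splittings gives $bb'\le v$. Since $aa'bb'=v^2$, equality holds throughout \eqref{eq:volume}. The complement of the compact set $KK'M_4$ in $\CC_G(M_4)\times M_4$ is thus open and null, hence empty. So $KK'=\CC_G(M_4)$ is a group, and $KK'=K'K$.

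The hypotheses are preserved when the terms of either splitting are exchanged. Hence each of $K,L$ permutes with each of $K',L'$. As $K$ commutes with $L$ and $K'$ with $L'$, the product $KLK'L'$ of these four compact groups is a compact group.
\end{proof}

\subsection{From splittings to cuts}

\begin{lemma}\label{lem:separate}
Let $(K,L)$ be a splitting and let $U$ be a compact open subgroup. If $gUg\inv$ contains $K$ or $L$ for almost all $g\in G$, then $(K,L)$ satisfies $(*)$.
\end{lemma}

\begin{proof}
The conjugates of $U$ have trivial intersection by (a). By compactness, there are finitely many conjugates $U_1,\dots,U_m$ whose intersection fixes $B(o,1)$ pointwise. Let $n=\max_{i,j}|U_iU_jo|$. For almost all $g$, each group $gU_ig\inv$ contains $K$ or $L$, and moreover $|KLgo|>n$ by (c).

Fix such a $g$. We cannot have both $K\le gU_ig\inv$ and $L\le gU_jg\inv$, since this would give $KLgo\subseteq gU_iU_jo$. So one of $K,L$ lies in every $gU_ig\inv$, and therefore fixes $B(go,1)$ pointwise. The other one does not fix $go$, because $|KLgo|>1$.

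We have found a finite set $F$ such that, for $x\notin F$, one of $K,L$ fixes $B(x,1)$ pointwise and the other moves $x$. In particular, a vertex that is fixed by $K$ and has a neighbour in $\supp(K)$ belongs to $F$. So $\supp(K)$ is a cut, and likewise $\supp(L)$. These two sets are complementary up to a finite set. Both are infinite, because $K$ and $L$ are infinite and act faithfully.
\end{proof}

From now on, fix a splitting $(K_0,L_0)$ of maximal volume and put $U=K_0L_0$.

\begin{lemma}\label{lem:maximal}
The splitting $(K_0,L_0)$ satisfies $(*)$.
\end{lemma}

\begin{proof}
Suppose that $(K_0,L_0)$ crosses its conjugate by $g$, which also has maximal volume. Then $U\cdot gUg\inv$ is a compact group by Proposition~\ref{prop:uncross}. Its measure $[U:U\cap gUg\inv]\,\mu(U)$ is at most $\max_i\mu(P_i)$. Hence
\[
|Ugo|\le[U:U\cap gUg\inv]\cdot|Uo|
\]
is bounded independently of $g$. By (c), almost all conjugates of $(K_0,L_0)$ therefore do not cross $(K_0,L_0)$. We conclude by Lemmas~\ref{lem:corners}(2) and~\ref{lem:separate}.
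\end{proof}

Choose $r\in\bN$ such that $B(o,r)$ contains $\partial\supp(K_0)$, $\partial\supp(L_0)$, and every vertex that is not fixed by exactly one of $K_0$ and $L_0$. If $d(o,go)>r$, then $g\inv o\notin B(o,r)$, so exactly one of $gK_0g\inv$ and $gL_0g\inv$ fixes $o$. We denote it by $H_g$. Note that $H_{hg}=hH_gh\inv$ for $h\in G_o$.

\begin{lemma}\label{lem:branches}
Let $g,g'\in G$ with $d(o,go)=d(o,g'o)>r$. Then $\supp(H_g)$ meets $B(go,r)$. If $\supp(H_g)$ meets $\supp(H_{g'})$, then $d(go,g'o)\le4r$.
\end{lemma}

\begin{proof}
The set $\supp(H_g)$ is nonempty, does not contain $o$, and has its boundary in $B(go,r)$. So every path from $o$ to $\supp(H_g)$ meets $\supp(H_g)\cap B(go,r)$. In particular, a geodesic from $o$ to a common point of the two supports contains vertices $z\in B(go,r)$ and $z'\in B(g'o,r)$. Then $d(z,z')=|d(o,z)-d(o,z')|\le2r$, and the lemma follows.
\end{proof}

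\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $(K,L)$ be any splitting. Suppose that it crosses the conjugate of $(K_0,L_0)$ by an element $g$ with $d(o,go)>r$. Each $h\in L_o$ centralises the nontrivial group $H_g\cap K$, which is therefore contained in both $H_g$ and $H_{hg}$. By Lemma~\ref{lem:branches}, we have $d(go,hgo)\le4r$. The same holds for $h\in K_o$, using $H_g\cap L$.

The orbit of $go$ under the open subgroup $K_oL_o$ thus lies in $B(go,8r)$. By (c), this leaves only finitely many possibilities for $go$. So almost all conjugates of $(K_0,L_0)$ do not cross $(K,L)$, and we conclude again by Lemmas~\ref{lem:corners}(2) and~\ref{lem:separate}.
\end{proof}

The existence of a splitting also forces the vertex stabilisers to be very large.

\begin{corollary}\label{cor:growth}
Let $\sigma_n$ be the number of vertices at distance $n$ from $o$. For $n>r$, the group induced by $G_o$ on $B(o,n+r)$ has order at least $2^{\sigma_n/|B(o,4r)|}$.
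\end{corollary}

\begin{proof}
Choose a maximal set of vertices $g_1o,\dots,g_mo$ at distance $n$ from $o$ and at mutual distances greater than $4r$. Then $m\ge\sigma_n/|B(o,4r)|$. By Lemma~\ref{lem:branches}, there are elements $h_i\in H_{g_i}\le G_o$ that act nontrivially on $B(o,n+r)$, and their supports are pairwise disjoint. The products of the $2^m$ subsets of $\{h_1,\dots,h_m\}$ therefore induce distinct permutations of this ball.
\end{proof}

\section{Local direct factors of strongly transitive groups}\label{sec:buildings}

Throughout this section, $X$ is a thick, locally finite building of irreducible non-spherical type $(W,S)$, and $G\le\Aut(X)$ is closed and strongly transitive.

\begin{lemma}\label{lem:abc}
The group $G$ satisfies hypotheses \textup{(a)}, \textup{(b)}, \textup{(b$'$)} and \textup{(c)} of Theorem~\ref{thm:criterion}.
\end{lemma}

\begin{proof}
Fix a chamber $c$. If $V$ is an open subgroup, then (B1) gives $|Vx|\ge2^{d(c,x)}/[G_c:V_c]$, which proves (c). Hypothesis (b) follows from (B2), the groups $P_i$ being the stabilisers of the spherical residues containing $c$. These compact groups generate $G$, so $G$ is unimodular. By (B3), there is no nontrivial compact normal subgroup.

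Suppose that $\QZ(G)\ne\triv$. By (B3), for each neighbour of $c$ we can choose an element of $\QZ(G)$ sending $c$ to it. These finitely many elements generate a chamber-transitive group. Their common centraliser in $G_c$ is then an open subgroup fixing every chamber, which contradicts (c).
\end{proof}

It remains to establish hypothesis (d).

\subsection{Non-compact locally normal subgroups}

Let $O$ be an open subgroup of $G$. An \textbf{$O$-panel} is a panel contained in a single $O$-orbit. For a chamber $c$, let $J_O(c)\subseteq S$ be the set of types of the $O$-panels containing $c$. The function $J_O$ is constant on $O$-orbits. Hence the chambers that can be reached from $c$ by crossing only $O$-panels form the residue of type $J_O(c)$ containing $c$, and this residue lies in $Oc$.

\begin{lemma}\label{lem:gallery}
Let $O\le G$ be open, let $c\in X$ and let $g\in O$. A minimal gallery from $c$ to $gc$ crosses at most $2[G_c:O_c]$ panels that are not $O$-panels.
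\end{lemma}

\begin{proof}
Let $c=c_0,\dots,c_n=gc$ be the gallery, and let $\pi_i$ be the panel containing $c_{i-1}$ and $c_i$. Put $G_i=G_{c_0}\cap G_{c_i}$, $O_i=O\cap G_i$ and $m_i=[G_i:O_i]$. A minimal gallery is determined by its type and its extremities, so $G_i\le G_{i-1}$. For the same reason, (B1) shows that $G_{i-1}c_i=\pi_i\setminus\{c_{i-1}\}$. Computing $[G_{i-1}:O_i]$ in two ways gives
\[
\frac{m_i}{m_{i-1}}=\frac{|O_{i-1}c_i|}{|G_{i-1}c_i|}\le1.
\]
The sequence of positive integers $m_i$ can decrease strictly at most $m_0$ times. So $\pi_i\setminus\{c_{i-1}\}$ lies in one $O$-orbit for all but at most $m_0$ indices $i$.

Since $g\in O$, we also have $[G_{gc}:O_{gc}]=m_0$. The reversed gallery thus shows that $\pi_i\setminus\{c_i\}$ lies in one $O$-orbit for all but at most $m_0$ indices. By thickness, these two subsets of $\pi_i$ meet, and the lemma follows.
\end{proof}

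We say that a subgroup $H\le G$ \textbf{covers} a residue $R$ if $R$ is contained in finitely many $H$-orbits. Let $\rho(H)$ be the largest rank of a residue of essential type covered by $H$. Clearly $\rho(H)\le\rho(H')$ if $H\le H'$.

\begin{prop}\label{prop:residue}
Let $K$ be a non-compact closed locally normal subgroup of $G$. Then $\rho(K)>0$. The residues of essential type and of rank $\rho(K)$ covered by $K$ all have the same type $J$, and they lie in a single residue $\widehat R(K)$ of type $J\cup J^\perp$.
\end{prop}

\begin{proof}
Let $V$ be a compact open subgroup of $\N_G(K)$ and put $O=KV$. Each $O$-orbit is a finite union of $K$-orbits, so $O$ and $K$ cover the same residues.

The orbits of $O$ are unbounded. By Lemma~\ref{lem:gallery}, there are arbitrarily long minimal galleries crossing only $O$-panels. Spherical residues have bounded diameter, so $J_O(c)$ is non-spherical for some chamber $c$. The residue of type $J_O(c)^\infty$ containing $c$ is covered by $O$. Hence $\rho(K)>0$.

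Now let $R$ and $R'$ be residues of essential type and of rank $\rho(K)$ covered by $O$. An element of $O$ that maps a chamber of $R$ into $R$ stabilises $R$. So the open subgroup $\Stab_O(R)$ has finitely many orbits on $R$. As chamber stabilisers are compact, it has finite index in $\Stab_G(R)$. The same holds for $R'$.

Choose an apartment $\Sigma$ meeting $R$ and $R'$, and identify it with $W$, so that $\Stab_G(\Sigma)$ induces on it the group $W$ of left translations. Write $R\cap\Sigma=uW_J$ and $R'\cap\Sigma=u'W_{J'}$, and put
\[
W_R=uW_Ju\inv,\qquad W_{R'}=u'W_{J'}(u')\inv.
\]
Let $H\le W$ be the group induced by $\Stab_O(\Sigma)$. By the previous paragraph, $H$ contains finite index subgroups of $W_R$ and of $W_{R'}$.

Take $h\in H$ as in Lemma~\ref{lem:Cox}(3). It has infinite order, since $H$ is infinite. After replacing it by a power, we may write $h=xwx\inv$ with $x\in W$ and $w$ straight, by Lemma~\ref{lem:Cox}(4). Let $\gamma$ be a minimal gallery in $\Sigma$ from $x$ to $hx$. For every $n$, the concatenation of $\gamma,h\gamma,\dots,h^{n-1}\gamma$ is a minimal gallery from $x$ to $h^nx$. Since $h$ is induced by an element of $O$, Lemma~\ref{lem:gallery} with $n>2[G_x:O_x]$ shows that $\gamma$ crosses only $O$-panels. Thus $w\in W_{J_O(x)}$, and $\Pc(h)\le xW_{J_O(x)}x\inv$.

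Put $J''=J_O(x)^\infty$ and $Q=xW_{J''}x\inv$. Then $Q$ contains a finite index subgroup of $\Pc(h)$, and hence of $\Pc(H)$. It therefore contains finite index subgroups of $W_R$ and $W_{R'}$. By Lemma~\ref{lem:Cox}(1), it contains $W_R$ and $W_{R'}$ themselves. On the other hand, $O$ covers the residue of type $J''$ containing $x$, so $Q$ has rank at most $\rho(K)$. Hence $W_R=Q=W_{R'}$. Lemma~\ref{lem:Cox}(2) now gives $J'=J$ and $u\inv u'\in W_{J\cup J^\perp}$, as required.
\end{proof}

Note that $\widehat R(gKg\inv)=g\widehat R(K)$ for all $g\in G$. Moreover, if $K'\ge K$ is closed and locally normal and $\rho(K')=\rho(K)$, then $\widehat R(K')=\widehat R(K)$.

\subsection{Compactness of local direct factors}

\begin{prop}\label{prop:compact}
Both terms of every splitting of $G$ are compact.
\end{prop}

\begin{proof}
Suppose not. Among the splittings $(K,L)$ with $K$ non-compact, choose one for which $\rho(K)$ is maximal. Let $P$ be the stabiliser of $\widehat R(K)$ in $G$. It contains $\N_G(K)$, and in particular $K$ and $L$.

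We claim that $gLg\inv\le P$ for all $g\in G$. Put $M=L\cap gLg\inv$. If $M$ is trivial, then $gLg\inv\le K\le P$ by Lemma~\ref{lem:corners}(2). Otherwise $(\CC_G(M),M)$ is a splitting by Lemma~\ref{lem:corners}(3), and its first term contains $K$ and $gKg\inv$. By maximality, $\rho(\CC_G(M))=\rho(K)$, so that
\[
\widehat R(K)=\widehat R(\CC_G(M))=g\widehat R(K).
\]
Then $g\in P$, and the claim holds in this case too.

By (B3), the group $P$ is chamber-transitive, so $\widehat R(K)=X$. In the notation of Proposition~\ref{prop:residue}, this means that $S=J\cup J^\perp$. Since $J\ne\varnothing$, irreducibility gives $J=S$. So $K$ has finitely many orbits on $X$. The subgroup of $L$ fixing a representative of each orbit is open in $L$, and it fixes every chamber because it commutes with $K$. Thus $L$ is discrete, contradicting Lemma~\ref{lem:splitting}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:structure}]
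By Lemma~\ref{lem:abc} and Proposition~\ref{prop:compact}, Theorem~\ref{thm:criterion} applies to $G$. This proves (i)--(iii) when $(K,L)$ is a splitting. In general, Lemma~\ref{lem:splitting}(3) provides a splitting $(\widetilde K,\widetilde L)$ with $K\le\widetilde K$ and $L\le\widetilde L$. Then $K$ and $L$ are compact, and all but finitely many chambers are fixed by $K$ or by $L$. By (c), only finitely many are fixed by both. So $\supp(K)$ and $\supp(\widetilde K)$ differ by a finite set, and (i)--(iii) follow.

Consider the $G$-equivariant map from $\ldlat(G)$ to the cuts modulo finite sets that is induced by $K\mapsto\supp(K)$. It preserves complements by (ii). Given splittings $(K,L)$ and $(K',L')$, the product of their four intersections is open, so the supports of these four groups cover a cofinite subset of $X$. Three of the supports lie in $\supp(L)\cup\supp(L')$, which meets $\supp(K)\cap\supp(K')$ in a finite set. Hence $\supp(K\cap K')$ is cofinite in $\supp(K)\cap\supp(K')$, and the map preserves meets. It is injective by (iii).
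\end{proof}

\subsection{Reduction to rank two}

We say that a cut $Y\subseteq X$ \textbf{separates} a residue $R$ if $R\cap Y$ and $R\setminus Y$ are both infinite. The following is a relative form of one implication in Davis' theorem.

\begin{lemma}\label{lem:diagram}
Let $\Gamma$ be a strongly connected graph on $S$. Every proper cut of $X$ separates some residue whose type is an edge of $\Gamma$.
\end{lemma}

\begin{proof}
Call a function $f\colon W\to\{0,1\}$ \emph{admissible} if, for every edge $\{s,t\}$ of $\Gamma$, its restriction to each coset $wW_{\{s,t\}}$ is constant outside a finite set. Call it \emph{$n$-flat} if $f(w)=f(ws)$ whenever $s\in S$ and $\ell(w),\ell(ws)\ge n$. We first show, by induction on $n$, that an admissible $n$-flat function is constant on $\{w\mid\ell(w)\ge n\}$. This is clear for $n=0$.

Let $n\ge1$ and let $w$ have length $n-1$. The set $J=\{s\in S\mid\ell(ws)<\ell(w)\}$ is spherical, so $S\setminus J$ is nonempty and spans a connected subgraph of $\Gamma$. Let $\{s,t\}$ be an edge of this subgraph. Then $w$ is the shortest element of $wW_{\{s,t\}}$, and the other elements of this coset have length at least $n$. If $W_{\{s,t\}}$ is finite, they form a path from $ws$ to $wt$, so $f(ws)=f(wt)$. Otherwise they form two rays, starting at $ws$ and $wt$. The function $f$ is constant on each ray, and admissibility gives $f(ws)=f(wt)$ again.

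Hence $f(ws)$ does not depend on $s\in S\setminus J$. Redefine $f(w)$ to be this common value, for each $w$ of length $n-1$. The new function is admissible and $(n-1)$-flat, and it agrees with $f$ on the elements of length at least $n$. This completes the induction.

Now let $Y$ be a cut of $X$ that separates no residue whose type is an edge of $\Gamma$. Choose a ball $B(c,r)$ containing $\partial Y$. Let $x,y$ be chambers outside $B(c,3r)$, and let $\Sigma$ be an apartment containing them. If $\Sigma$ misses $B(c,r)$, then the indicator function $1_Y$ is constant on $\Sigma$. Otherwise, identify $\Sigma$ with $W$ in such a way that $1\in W$ corresponds to a chamber of $B(c,r)$. The restriction of $1_Y$ to $\Sigma$ is then admissible and $(2r+1)$-flat, and $x,y$ have length at least $2r+1$. In both cases $1_Y(x)=1_Y(y)$. So $Y$ is not proper.
\end{proof}

Let $\Gamma(G)$ be the graph on $S$ whose edges are the pairs $\{s,t\}$ such that $G^{\{s,t\}}$ is locally indecomposable. It contains $\Gamma_f$, since finite groups are locally indecomposable.

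\begin{theorem}\label{thm:ranktwo}
If $\Gamma(G)$ is strongly connected, then $G$ is locally indecomposable.
\end{theorem}

\begin{proof}
Suppose that $G$ has a splitting $(K,L)$. By Theorem~\ref{intro:structure}, the set $Y=\supp(K)$ is a proper cut. By Lemma~\ref{lem:diagram}, it separates a residue $R$ whose type $J$ is an edge of $\Gamma(G)$. As $R$ is infinite and of rank two, its type is irreducible and non-spherical. So $\QZ(G^J)=\triv$, by Lemma~\ref{lem:abc} applied to $R$.

Let $P=\Stab_G(R)$. The subgroup $V=(K\cap P)(L\cap P)$ is open, so it fixes only finitely many chambers. Now $K$ fixes the infinite set $R\setminus Y$ pointwise, and $L$ fixes all but finitely many chambers of the infinite set $R\cap Y$. Hence both $L\cap P$ and $K\cap P$ act nontrivially on $R$. Their images in $G^J$ are commuting nontrivial compact subgroups whose product, the image of $V$, is open. By Lemma~\ref{lem:splitting}, the group $G^J$ is not locally indecomposable. This contradicts the choice of $J$.
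\end{proof}

\subsection{The full automorphism group}

\begin{proof}[Proof of Corollary~\ref{intro:iff}]
If $W$ is one-ended, then $\Gamma_f$ is strongly connected, and hence so is $\Gamma(G)$ for every closed strongly transitive $G$. So (i) implies (ii) by Theorem~\ref{thm:ranktwo}. Clearly (ii) implies (iii).

Suppose that $W$ is not one-ended, and let $Y_0$ be a proper cut of its Cayley graph. Fix a chamber $c$. The map $x\mapsto\delta(c,x)$ is surjective, has finite fibres, and sends adjacent chambers to equal or adjacent elements of $W$. So the preimage $Y$ of $Y_0$ is a proper cut of $X$.

Let $V$ be the pointwise stabiliser of $\partial Y$ in $\Aut(X)$, which is open. Delete from $X$ the edges joining $Y$ to its complement. Each component of the remaining graph contains a point of $\partial Y$, and so is preserved by $V$. Hence $V$ preserves $Y$. For $g\in V$, the permutation of $X$ that agrees with $g$ on $Y$ and is the identity elsewhere preserves $s$-adjacency for every $s\in S$, as does its inverse. It therefore belongs to $V$.

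Thus $V=K\times L$, where $K$ and $L$ consist of the elements of $V$ supported in $Y$ and in $X\setminus Y$ respectively. Both are nontrivial, since $V$ fixes only finitely many chambers by Lemma~\ref{lem:abc}. By Lemma~\ref{lem:splitting}, assertion (iii) fails.
\end{proof}

\section{Local indecomposability of Kac--Moody groups}\label{sec:KM}

We return to the notation of \S\ref{subsec:KM}.

\subsection{Groups of rank two}

The affine case of the next lemma could be deduced from the theory of algebraic groups over local fields. Corollary~\ref{cor:growth} gives a direct proof, which treats the twisted type and all characteristics at once.

\begin{lemma}\label{lem:affine}
Let $A=\left(\begin{smallmatrix}2&-a\\-b&2\end{smallmatrix}\right)$. Suppose either that $ab\le4$, or that $a,b\ge2$ and $a\equiv b\equiv2\pmod{q-1}$. Then $G$ is locally indecomposable.
\end{lemma}

\begin{proof}
We may assume that the root datum is simply connected. If $ab\le3$, then $G$ is finite.

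Suppose that $ab=4$. Let $\Delta^+$ be the set of positive roots, real or imaginary, and let $\Psi(m)$ be the set of those of height at least $m$. The Mathieu--Rousseau completion of $\mathcal G$ acts on $X_+$, extending the action of $\mathcal G$. It has subgroups $\fU_m=\fU^{ma}_{\Psi(m)}(k)$, for $m\ge1$, with the following properties (see \cite[\S3]{Rou} and \cite[\S2.2 and Theorem~C(1)]{simple}).
\begin{itemize}
\item The group $\fU_1$ contains $\mathcal U^+$ and fixes $c_0$.
\item The group $\fU_m$ is normal in $\fU_1$ of index $q^{e(m)}$, where $e(m)$ is the sum of the multiplicities of the roots in $\Delta^+\setminus\Psi(m)$.
\item If $w\in W$ and $w\inv\Psi(m)\subseteq\Delta^+$, then $\tilde w\inv\fU_m\tilde w\le\fU_1$, where $\tilde w\in\mathcal G$ represents $w$.
\end{itemize}
In the last situation $\fU_m$ fixes $\tilde wc_0$. By normality, it then fixes every chamber of $\mathcal U^+\tilde wc_0=\{x\mid\delta(c_0,x)=w\}$.

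The element $s_1s_2$ acts on the root lattice with determinant $1$ and trace $ab-2=2$. It is therefore unipotent, and the entries of its powers grow linearly. So there is an integer $C\geq 1$ such that, for all $n\ge1$, the roots $v\alpha_i$ with $\ell(v)<n$ and $\alpha_i$ simple have height less than $Cn$. If $\ell(w)\le n$, every positive root made negative by $w\inv$ is of this form. Hence $\fU_{Cn}$ fixes $B(c_0,n)$ pointwise.

In affine type of rank two all roots have multiplicity one \cite[Corollaries~7.4 and~8.3]{Kac}, so $e(m)\le m^2$. The image of $T\mathcal U^+$ is dense in $G_{c_0}$. Thus the group induced by $G_{c_0}$ on $B(c_0,n)$ has order at most $|T|\,q^{C^2n^2}$. If $G$ had a splitting, Corollary~\ref{cor:growth} would show that the logarithm of this order grows exponentially with $n$, since $\sigma_n\ge2^n$. So $G$ is locally indecomposable.

Finally, when $a,b\ge2$, the root groups of any prenilpotent pair commute, and the defining presentation of $\mathcal G$ depends only on $a$ and $b$ modulo $q-1$; see \cite[Lemma~4.3]{CapMem} and \cite[\S5]{simple}. The resulting isomorphisms respect root groups, so they identify the buildings and the geometric completions. The remaining case thus reduces to $a=b=2$.
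\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{intro:oneended}]
Since $G$ is one-ended, it is infinite. So $X_+$ is of irreducible non-spherical type, and it has no proper cut. By Theorem~\ref{intro:structure}, the group $G$ has no splitting.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:main}]
If $A$ is of finite type, then $G$ is finite. Otherwise $X_+$ and $G$ are as in Section~\ref{sec:buildings}, and $\Gamma(G)=\Gamma_k(A)$ by \S\ref{subsec:KM}. The first assertion thus follows from Theorem~\ref{thm:ranktwo}. The second is Lemma~\ref{lem:affine}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{intro:families}]
In each case, every pair of distinct indices satisfies condition (i) or (ii) of Theorem~\ref{intro:main}, so $\Gamma_k(A)$ is a complete graph. If $A$ is hyperbolic of rank at least $3$, its principal submatrices of rank two are of finite or affine type, which means that $a_{ij}a_{ji}\le4$.
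\end{proof}

\begin{example}
Consider the hyperbolic matrix
\[
A=\begin{pmatrix}2&-2&0\\-2&2&-1\\0&-1&2\end{pmatrix},
\]
whose Weyl group is $\mathrm{PGL}_2(\mathbb Z)$. The graph $\Gamma_f(A)$ is a path, so $G$ is not one-ended, while $\Gamma_k(A)$ is a triangle. Over every finite field, $G$ is therefore locally indecomposable, although it is cocompact in the group $\Aut(X_+)$, which is not locally indecomposable by Corollary~\ref{intro:iff}.
\end{example}

\subsection{Open questions}

Our results do not amount to a classification. We have not determined all the edges of $\Gamma_k(A)$, and we have only proved one implication in Theorem~\ref{intro:main}.

\begin{question}
Exactly which complete geometric Kac--Moody groups of rank two over finite fields are locally indecomposable? If $A$ is indecomposable and $G$ is infinite and locally indecomposable, must $\Gamma_k(A)$ be strongly connected?
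\end{question}

We also say nothing about the centraliser lattice, which is the subject of \cite[Question~5.21]{CMR}. The volume argument needs the product of a subgroup and its centraliser to be open. Moreover, the analogue of Corollary~\ref{intro:iff} for $\lcent(G)$ is false: the automorphism groups of the one-ended right-angled buildings studied in \cite{CapRAB} have nontrivial centraliser lattice. An answer to the following question must therefore use more than strong transitivity.

\begin{question}
Which one-ended complete geometric Kac--Moody groups of indecomposable type over finite fields have trivial centraliser lattice?
\end{question}

\end{document}
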